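# A short proof of the main theorem on rigid inner forms over global function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillery constructed a canonical gerbe over a global function field and computed its cohomology with values in any connected reductive group. We give a short proof of both results in full generality. The gerbe comes from one exact sequence of Ext groups. The duality theorem holds because its two sides are the same subquotient of a group of homomorphisms.

## 1. Introduction

### Known results

Kaletha introduced rigid inner forms over local fields of characteristic zero [K16] and over number fields [K18]. Taïbi [Tb] proved that global rigid inner forms are unramified almost everywhere. Kaletha and Taïbi [KT] simplified the auxiliary choices. Dillery treated local function fields in [D23].

For a global function field, the main theorem of [D25] has two parts.

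* There is a canonical gerbe, with canonical localization maps to the local gerbes. Its torsors are unramified almost everywhere. (Propositions 3.14, 3.18, 3.21 and 4.14.)
* Its cohomology satisfies a Tate–Nakayama isomorphism for all connected reductive groups, compatibly with localization. (Theorems 4.4 and 4.11, Corollaries 4.12 and 4.13.)

The proof in [D25] builds finite-level classes over rings of $S$-integers from Tate's class and unbalanced cup products. It selects a lift to the limit using duality for complexes of tori. It then proves the isomorphism at each level and glues over levels and over maximal tori.

The shortest proof of the second part that I know is in [D26]. It goes through a duality theorem for the product of this gerbe with Kottwitz's global gerbe [Ko14], using a Tannakian description of the product. It presupposes the construction of both gerbes.

### What is new

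We prove both parts directly, using no result of [D25] or [D26]. The construction of the gerbe and of the isomorphism needs no Tate class, Kottwitz gerbe, finite-level gerbe, unbalanced cup product, or duality for complexes of tori. It rests on two observations.

1. The Čech complexes that classify gerbes come from injective resolutions of Galois modules. The character module of the band is coinduced. So the idèle class sequence gives the canonical class at once.
2. Both sides of the duality descend along central extensions by tori. On quasi-trivial groups they are the same group of homomorphisms. So tori and reductive groups are treated together.

The proof also sharpens two uniqueness statements. An adelic condition alone determines the class, and restriction to the band alone determines the isomorphism.

Several ideas are borrowed. Normalizing the class adelically is Kaletha's idea. Applying Ext to the idèle class sequence is Tate's method [M, I.4]. Reduction to induced tori is Kottwitz's method [Ko85], and quasi-trivial resolutions are due to Colliot-Thélène [CT]. Condition (D) and the surjectivity in Lemma 2 appear in [KT]. Infinite central subgroups are also allowed in [Kg].

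## 2. Statements

Let $F$ be a global field of characteristic $p>0$, with set of places $V$, adèle ring $\mathbb A$, closures $F^s\subset\bar F$ and Galois group $\Gamma$. For each $v$ fix an embedding $\bar F\to\bar F_v$. It gives a place $\dot v$ of $F^s$ and a decomposition group $\Gamma_v$. Assume that

$$\textstyle\bigcup_v\Gamma_v\text{ is dense in }\Gamma.\tag{D}$$

Such choices exist. There are countably many cosets of open normal subgroups in $\Gamma$. By Chebotarev's theorem we can assign to each in turn a new place $v$ and a lift $\dot v$ such that $\Gamma_v$ meets it.

For an abelian group $A$, put $A^*=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$. Let $A[S]_0$ be the group of finite sums $\sum_{s\in S}a_s[s]$ with $\sum a_s=0$. Write $\mathcal C(\Gamma,A)$ for the module of locally constant functions, with the left translation action.

### The bands

Let $P$ over $F$ and $u_v$ over $F_v$ be the groups of multiplicative type with character modules

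$$X=\mathcal C\bigl(\Gamma,(\mathbb Q/\mathbb Z)[V]_0\bigr),\qquad X_v=\mathcal C(\Gamma_v,\mathbb Q/\mathbb Z).$$

Restricting to $\Gamma_v$ and taking the $v$-coordinate gives a map $X\to X_v$, hence $j_v:u_v\to P_{F_v}$.

For $Z$ of multiplicative type and of finite type, put $Z^\vee=X^*(Z)^*$. Frobenius reciprocity gives

$$\operatorname{Hom}_F(P,Z)=Z^\vee[V]_0,\qquad\operatorname{Hom}_{F_v}(u_v,Z)=Z^\vee,\tag{1}$$

and $\phi\circ j_v$ is the coordinate $\phi_v$. Every such $\phi$ has finite image.

### Cochains and gerbes

For $k=F$ or $F_v$, put $k^{[m]}=\bar k^{\otimes_k(m+1)}$. Let $O_v\subset F_v$ be the valuation ring, and let $\tilde O_v$ be the perfect closure of its maximal unramified extension. Put $O_v^{[m]}=\tilde O_v^{\otimes_{O_v}(m+1)}$. By flatness this is a subring of $F_v^{[m]}$. Define

$$\mathbb A^{[m]}=\prod\nolimits_v'F_v^{[m]},\quad\text{restricted with respect to the }O_v^{[m]}.$$

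Each element of $\bar F$ lies in $\tilde O_v$ for almost all $v$. So there are maps of cosimplicial rings $F^{[\bullet]}\to\mathbb A^{[\bullet]}\to F_v^{[\bullet]}$.

For $B=F,F_v,\mathbb A$ and $M$ of multiplicative type, let $H^m(B,M)$ be the cohomology of $M(B^{[\bullet]})$. For tori over fields this is Galois cohomology. The group $H^2(k,M)$ classifies fpqc gerbes banded by $M$ and split over $\bar k$ [D23, §2].

The local gerbe $\mathcal E_v$ has the class $\xi_v=-1\in H^2(F_v,u_v)=\hat{\mathbb Z}$. This means that

$$\operatorname{inv}_v\chi(\xi_v)=-\chi\qquad\text{for }\chi\in X_v^{\Gamma_v}=\mathbb Q/\mathbb Z.\tag{2}$$

Fix cocycles $\dot\xi_v$ representing these classes.

Let $\mathcal E$ be the gerbe of a cocycle $\dot\xi\in P(F^{[2]})$, and let $Z$ be central in an affine algebraic group $G$. We use the cocycle description of torsors on $\mathcal E$ [D23, §2.5]. The set

$$\mathcal H(Z\to G):=H^1(\mathcal E,Z\to G)$$

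consists of the *twisted cocycles*

$$(\phi,z)\in\operatorname{Hom}_F(P,Z)\times G(F^{[1]}),\qquad dz:=z_{12}z_{23}z_{13}^{-1}=\phi(\dot\xi),$$

modulo $z\sim g_1^{-1}zg_2$ for $g\in G(\bar F)$. Subscripts indicate tensor factors. Put $\nu(\phi,z)=\phi$. The local definitions are the same.

**Theorem A.**

(a) $H^1(F,P)=0$, and $H^1(F_v,P)=0$ for all $v$.

(b) There is a unique class $\xi=[\dot\xi]\in H^2(F,P)$ for which some $a=(a_v)\in P(\mathbb A^{[1]})$ satisfies

$$\dot\xi=j_v(\dot\xi_v)\,da_v\quad\text{for all }v.\tag{3}$$

It does not depend on the cocycles $\dot\xi_v$.

(c) Choose any $a_v\in P(F_v^{[1]})$ satisfying (3), and put

$$\operatorname{loc}_v(\phi,z)=(\phi_v,\ z\,\phi(a_v)^{-1}).$$

Fix $(\phi,z)$ and a model $\mathcal G$ of $G$ away from finitely many places. Then $\phi_v=0$ and $z\phi(a_v)^{-1}\in\mathcal G(O_v^{[1]})$ for almost all $v$. Thus the localized torsor, with its trivialization, comes from a $\mathcal G$-torsor over $O_v$ trivialized over $\tilde O_v$.

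By (a), the $a_v$ are unique up to coboundaries, and so is a cochain relating two representatives of $\xi$. Hence the sets $\mathcal H(Z\to G)$ and the maps $\operatorname{loc}_v$ on them are canonical.

### The algebraic side

A *pair* $Z\to G$ is a connected reductive group $G$ with a central subgroup scheme $Z$, not necessarily finite. A morphism of pairs is a homomorphism $G_1\to G_2$ carrying $Z_1$ into $Z_2$. Put

$$Y=\pi_1(G),\qquad\bar Y=\varinjlim_{Z'\subset Z\text{ finite}}\pi_1(G/Z').$$

Concretely, let $T$ be a maximal torus with coroot lattice $Q^\vee$. Then $Y=X_*(T)/Q^\vee$, and $\bar Y$ is the preimage of $Z^\vee\subset X_*(T)\otimes\mathbb Q/\mathbb Z$ in $X_*(T)_{\mathbb Q}/Q^\vee$. So there is an exact sequence

$$0\to Y\to\bar Y\to Z^\vee\to0.$$

Let $E/F$ be a finite Galois extension splitting $Y$, with set of places $V_E$. Define

$$q:Y[V]_0\to\mathsf B(Y):=(Y[V_E]_0)_\Gamma,\qquad[v]\mapsto[\dot v|_E],$$

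and put $N(Y)=\ker q$. Lemma 2 will show that $q$ is onto and independent of $E$. Set

$$\mathcal Y(Z\to G)=\bigl(\bar Y[V]_0/N(Y)\bigr)_{\rm tors}.$$

Reduction modulo $Y$ gives a map $\nu:\mathcal Y(Z\to G)\to Z^\vee[V]_0=\operatorname{Hom}_F(P,Z)$. Its kernel is $\mathsf B(Y)_{\rm tors}$.

Let $I$ and $I_v$ be the augmentation ideals of $\Gamma$ and $\Gamma_v$. The $v$-coordinate gives a map $l_v:\mathcal Y(Z\to G)\to(\bar Y/I_vY)_{\rm tors}$. For finite $Z$, the local theory [D23, Theorems 4.10 and 5.10] provides a natural bijection

$$\iota_v:(\bar Y/I_vY)_{\rm tors}\to H^1(\mathcal E_v,Z\to G).$$

For tori it commutes with the maps to $Z^\vee$ and extends the classical local Tate–Nakayama isomorphism.

**Theorem B.**

(a) There is a unique natural bijection $\iota:\mathcal Y\to\mathcal H$ with $\nu\iota=\nu$. It is additive on tori. Uniqueness also holds on the category of pairs with $Z$ finite, and on its subcategory of tori. Moreover $\iota$ is the only natural extension of its restriction to tori.

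In (b)–(d), let $Z$ be finite.

(b) $\operatorname{loc}_v\circ\,\iota=\iota_v\circ l_v$ for all $v$.

(c) A family of classes $x_v\in H^1(\mathcal E_v,Z\to G)$ comes from $\mathcal H(Z\to G)$ if and only if almost all $x_v$ are trivial and $\sum_v\iota_v^{-1}(x_v)=0$ in $\bar Y/IY$.

(d) The map $\mathcal H(Z\to G)\to H^1(F,G/Z)$ is onto.

(e) For a torus $T$, the map $\iota$ extends Tate's isomorphism $\mathsf B(X_*(T))_{\rm tors}\to H^1(F,T)$.

Section 6 checks that $P$, $\xi$ and $\mathcal Y$ are the objects of [D25].

## 3. Classical inputs

Let $J=(F^s\otimes_F\mathbb A)^\times$ and $\mathbf C=J/F^{s\times}$. We use the following facts.

**(I1) Class field theory** [AT]. Let $E$ be a global function field. The sequence
$$0\to\operatorname{Br}E\to\textstyle\bigoplus_w\operatorname{Br}E_w\to\mathbb Q/\mathbb Z\to0$$
is exact. The map $E^\times/n\to\prod_wE_w^\times/n$ is injective for every $n$. The idèle classes of degree zero form a compact group. The invariant map of $H^2(\Gamma,\mathbf C)$ pulls back to $\sum\operatorname{inv}_v$ on $H^2(\Gamma,J)=\bigoplus_v\operatorname{Br}F_v$. Finally, $H^3(F,T)=0$ for every torus $T$ [M, I.4.21].

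**(I2) Duality for class formations** [M, I.1.8, I.2.1, I.4.6]. Let $(\Delta,U)$ be $(\Gamma,\mathbf C)$ or $(\Gamma_v,F_v^{s\times})$. For every finite $\Delta$-module $A$, the Yoneda pairing gives
$$\operatorname{Ext}^r_\Delta(A,U)\cong H^{2-r}(\Delta,A)^*\qquad(r=1,2).$$
Ext is taken in discrete modules. The order of $A$ may be divisible by $p$.

**(I3) Harder's theorem** [H]. If $G$ is semisimple and simply connected, then $H^1(F,G)=1$.

**(I4) Elliptic tori.** For a finite set $S\subset V$, every connected reductive $F$-group has a maximal torus that is elliptic at all $v\in S$. This follows from local existence [KP, §10.5] and weak approximation on the variety of maximal tori, which is rational [SGA3, XIV.6.1].

## 4. Proof of Theorem A

**Lemma 1.** For every group $M$ of multiplicative type, with character module $A$,

$$H^m(F,M)=\operatorname{Ext}^m_\Gamma(A,F^{s\times}),\qquad H^m(\mathbb A,M)=\operatorname{Ext}^m_\Gamma(A,J),$$

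$$H^m(F_v,M)=\operatorname{Ext}^m_{\Gamma_v}(A,F_v^{s\times}).$$

These identifications are natural in $M$ and compatible with the maps $F^{s\times}\to J\to F_v^{s\times}$.

*Proof.* Let $B=F$ or $\mathbb A$. The case of $F_v$ is the same as that of $F$. Put $\mathcal I^m=(F^s\otimes_FB^{[m]})^\times$, with $\Gamma$ acting on the factor $F^s$. Galois descent gives

$$M(B^{[m]})=\operatorname{Hom}_\Gamma(A,\mathcal I^m).$$

It suffices to show that $\mathcal I^\bullet$ is an injective resolution of $(F^s\otimes B)^\times$. The maps of cosimplicial rings then give the compatibilities.

*Injectivity.* A ring that is integral over a strictly henselian local ring is a filtered colimit of finite products of strictly henselian local rings. So $\mathbb G_m$ has no higher cohomology on it. In characteristic $p$, its units have $\ell$-th roots for all primes $\ell\neq p$.

This applies to $F^{[m]}$, $F_v^{[m]}$ and $O_v^{[m]}$. Frobenius is onto on these rings, since pure tensors are $p$-th powers. So their unit groups are divisible, and hence so is $(\mathbb A^{[m]})^\times$.

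Since $B^{[m]}$ is an $F^s$-algebra, we also have $M(B^{[m]})=\operatorname{Hom}(A,(B^{[m]})^\times)$. This is exact in $A$. Therefore $\mathcal I^m$ is injective.

*Exactness.* Let $K/F$ be finite Galois, and put $O_{K,v}=\prod_{w\mid v}O_w$. Consider the covers

$$K\to K\otimes_F\bar F,\qquad K\otimes_FF_v\to K\otimes_F\bar F_v,\qquad O_{K,v}\to O_{K,v}\otimes_{O_v}\tilde O_v.$$

Each is a filtered colimit of finite free covers. By the remark above, $\mathbb G_m$ has no higher cohomology on any of their tensor powers. The Čech spectral sequence therefore shows that their complexes of units compute the cohomology of $\mathbb G_m$ on the base.

Thus $(K\otimes F^{[\bullet]})^\times$ has cohomology $H^m(K,\mathbb G_m)$.

The complex $(K\otimes\mathbb A^{[\bullet]})^\times$ is the restricted product of the complexes of the second kind with respect to those of the third. Cohomology of complexes commutes with products and filtered colimits, and $H^m(O_w,\mathbb G_m)=0$ for $m>0$. So this complex has cohomology $\mathbb A_K^\times$ in degree zero and $\bigoplus_wH^m(K_w,\mathbb G_m)$ in degree $m>0$.

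In both cases every class of positive degree dies when $K$ is enlarged. Taking the colimit over $K$ proves exactness. ∎

Choose increasing exhaustive sequences of finite Galois extensions $E_i$ and finite nonempty sets $S_i\subset V$. Put $n_i=i!$. Then $X$ is the union of the modules

$$X_i=\operatorname{Maps}\bigl(\operatorname{Gal}(E_i/F),(\tfrac1{n_i}\mathbb Z/\mathbb Z)[S_i]_0\bigr).$$

The corresponding quotient $P_i$ of $P$ is a power of $\operatorname{Res}_{E_i/F}\mu_{n_i}$. For any discrete module $U$ we have the Milnor sequence

$$0\to{\varprojlim}^1\operatorname{Ext}^{r-1}(X_i,U)\to\operatorname{Ext}^r(X,U)\to\varprojlim\operatorname{Ext}^r(X_i,U)\to0.\tag{4}$$

Take $(\Delta,U)$ as in (I2). The groups $\operatorname{Ext}^1_\Delta(X_i,U)$ form a tower of compact groups, by (I2). So do the groups $\operatorname{Hom}_\Delta(X_i,U)$. Locally they are finite, and globally they are powers of the $n_i$-torsion in the idèle class group of $E_i$. Hence the ${\varprojlim}^1$ term vanishes for $r=1,2$, and (I2) holds for $A=X$.

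The module $X$ is coinduced for $\Gamma$ and for each $\Gamma_v$, so $H^1(\Delta,X)=0$. We obtain

$$H^1(F_v,P)=0,\qquad\operatorname{Ext}^1_\Gamma(X,\mathbf C)=0,\qquad\operatorname{Ext}^2_\Gamma(X,\mathbf C)=(X^\Gamma)^*.\tag{5}$$

**Proof of (a).** For $k=F$ or $F_v$ the groups $P_i(k)$ are finite, so (4) gives $H^1(k,P)=\varprojlim H^1(k,P_i)$. The group $H^1(F,P_i)$ is a power of $E_i^\times/n_i$. By (I1) it embeds in $\prod_vH^1(F_v,P_i)$. Hence $H^1(F,P)$ embeds in $\prod_vH^1(F_v,P)=0$.

**Proof of (b).** Apply $\operatorname{Ext}_\Gamma(X,-)$ to $1\to F^{s\times}\to J\to\mathbf C\to1$. Lemma 1 and (5) give the exact sequence

$$0\to H^2(F,P)\to H^2(\mathbb A,P)\to(X^\Gamma)^*.\tag{6}$$

Each character of $P$ is trivial on $j_v(u_v)$ for almost all $v$. So $x=(j_v\dot\xi_v)_v$ is a cocycle in $P(\mathbb A^{[2]})$. For the same reason, changing the $\dot\xi_v$ by coboundaries changes $x$ by a coboundary.

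Let $\chi=\sum\chi_v[v]$ be an element of $X^\Gamma=(\mathbb Q/\mathbb Z)[V]_0$. By (I1) and (2), the image of $[x]$ in $(X^\Gamma)^*$ sends $\chi$ to

$$\sum_v\operatorname{inv}_v\chi_v(\xi_v)=-\sum_v\chi_v=0.$$

So $[x]$ has a unique preimage $\xi$ in (6). This is exactly condition (3).

**Proof of (c).** By (1), almost all $\phi_v$ vanish. With $a$ as in (b), the element $z\phi(a)^{-1}$ lies in $G(\mathbb A^{[1]})$. It is therefore integral at almost all $v$.

Any other choice of $a_v$ has the form $a_v\,db_v$ with $b_v\in P(\bar F_v)$. The element $\phi(b_v)$ lies in the finite group $(\operatorname{im}\phi)(\bar F)$, which is contained in $\mathcal G(\tilde O_v)$ for almost all $v$. So integrality holds for every choice.

Finally, a cocycle in $\mathcal G(O_v^{[1]})$ is a descent datum on the trivial torsor over $\tilde O_v$. ∎

## 5. Proof of Theorem B

From now on we use only that $\xi$ restricts to $j_v(\xi_v)$ at each place.

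### Linear algebra

**Lemma 2.** Let $E\supset E_0$ be finite Galois extensions of $F$ splitting $Y$. Let $S\subset V$ be such that each element of $\operatorname{Gal}(E/F)$ fixes $\dot u|_E$ for some $u\in S$. Then in

$$Y[S]_0\to(Y[S_E]_0)_\Gamma\to(Y[S_{E_0}]_0)_\Gamma$$

the first map is onto and the second is bijective. By (D), this applies to $S=V$.

*Proof.* Write $\dot u$ for $\dot u|_E$. If $\sigma$ fixes $\dot u$, then in the middle group

$$y([w]-[\dot u])=(\sigma y)([\sigma w]-[\dot u]).$$

Given a place $w$ that is not one of the chosen lifts, pick $\sigma$ so that $\sigma w$ is one. The relation removes $w$ from the support of a representative. This proves the first claim.

The surjection $Y[S_E]_0\to Y[S_{E_0}]_0$ has kernel spanned by the elements $y([\sigma w]-[w])$ with $\sigma\in\operatorname{Gal}(E/E_0)$. The relation kills these, because $\sigma y=y$. ∎

Taking coinvariants of $0\to Y[V_E]_0\to Y[V_E]\to Y\to0$ gives the exact sequence

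$$H_1(\operatorname{Gal}(E/F),Y)\to\mathsf B(Y)\to\bigoplus_vY_{\Gamma_v}\to Y_\Gamma\to0.\tag{7}$$

In particular $N(Y)\subset\bigoplus_vI_vY$, so $l_v$ is well defined. The first term of (7) is torsion, and $(\bar Y[V]_0/N(Y))_{\mathbb Q}=\mathsf B(Y)_{\mathbb Q}$. This gives a criterion:

> **(T)** An element $\lambda\in\bar Y[V]_0$ represents a class in $\mathcal Y(Z\to G)$ if and only if each $\lambda_v$ vanishes in $(Y_{\mathbb Q})_{\Gamma_v}$.

Call a torus *induced* if it is $(\operatorname{Res}_{E/F}\mathbb G_m)^r$ with $E/F$ finite Galois. Its cocharacter lattice is free over $\mathbb Z[\operatorname{Gal}(E/F)]$. For such a lattice, (7) is a short exact sequence of free abelian groups.

Every torus is the quotient of an induced torus by a subtorus, since its cocharacter lattice is a quotient of a free module.

**Lemma 3.** Let $R$ be an induced torus with cocharacter lattice $Y$. There is an isomorphism $H^2(F,R)\cong\mathsf B(Y)\otimes\mathbb Q/\mathbb Z$ under which

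$$\phi(\xi)=-q(\phi)\qquad\text{for }\phi\in\operatorname{Hom}_F(P,R)=Y[V]_0\otimes\mathbb Q/\mathbb Z.$$

For every torus $C$, the map $\operatorname{Hom}_F(P,C)\to H^2(F,C)$, $\phi\mapsto\phi(\xi)$, is onto.

*Proof.* We have $H^2(F_v,R)=\bigoplus_{w\mid v}(\operatorname{Br}E_w)^r$. The local norm maps form a basis of $X^*(R)^{\Gamma_v}$, and corestriction preserves invariants. So the pairing $(b,\chi)\mapsto\operatorname{inv}_v\chi(b)$ identifies $H^2(F_v,R)$ with $Y_{\Gamma_v}\otimes\mathbb Q/\mathbb Z$.

Comparing the Brauer sequence of $E$ with (7) tensored with $\mathbb Q/\mathbb Z$ gives the isomorphism. The formula can be checked locally, where (2) gives

$$\operatorname{inv}_v\chi\phi(\xi)=\operatorname{inv}_v\chi\phi_v(\xi_v)=-\langle\chi,\phi_v\rangle.$$

Since $q$ is onto, the last claim holds for $R$. In general write $C=R/C'$ with $C'$ a torus. Then $H^2(F,R)\to H^2(F,C)$ is onto, because $H^3(F,C')=0$. ∎

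### Descent along extensions by tori

Let $1\to C\to H\to G\to1$ be an extension of connected reductive groups, with $C$ a torus. Then $C$ is central, and so is the preimage $Z_H$ of a central subgroup $Z\subset G$.

**Lemma 4.** For $\Phi=\mathcal H$ and for $\Phi=\mathcal Y$, the map $\Phi(Z_H\to H)\to\Phi(Z\to G)$ is onto. Its fibres are the orbits of $\Phi(C\to C)$ acting by translation.

*Proof for $\mathcal H$.* Let $(\phi,z)$ be a twisted cocycle in $G$. By (1), $\phi$ lifts to $\phi':P\to Z_H$. The element $z$ lifts to $z'\in H(F^{[1]})$, because $C$ splits over $F^{[1]}$ and that ring has trivial Picard group.

The element $dz'$ is central, so it is a 2-cocycle. Thus $dz'\cdot\phi'(\dot\xi)^{-1}$ is a 2-cocycle in $C$. By Lemma 3 it equals $\theta(\dot\xi)\,dt$ for some $\theta:P\to C$ and $t\in C(F^{[1]})$. Then $(\phi'\theta,z't^{-1})$ is a twisted cocycle lifting $(\phi,z)$.

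Suppose two twisted cocycles in $H$ have equivalent images. Since $H(\bar F)\to G(\bar F)$ is onto, we may assume the images are equal. Their ratio is then a twisted cocycle in $C$.

*Proof for $\mathcal Y$.* Put $L=X_*(C)$. The description by maximal tori gives exact sequences

$$0\to L\to Y_H\to Y\to0,\qquad0\to L_{\mathbb Q}\to\bar Y_H\to\bar Y\to0.$$

The map $N(Y_H)\to N(Y)$ is onto. Indeed, lift an element of $N(Y)$ to $Y_H[V]_0$. Since $\mathsf B$ is right exact, its image in $\mathsf B(Y_H)$ comes from $\mathsf B(L)$. By Lemma 2 it comes from an element of $L[V]_0$, which we subtract.

Hence the surjection

$$\bar Y_H[V]_0/N(Y_H)\to\bar Y[V]_0/N(Y)$$

has as kernel the image of $L_{\mathbb Q}[V]_0$. This kernel is divisible, so the surjection splits and is onto on torsion.

Each map $(L_{\mathbb Q})_{\Gamma_v}\to(Y_{H,\mathbb Q})_{\Gamma_v}$ is injective. So by (T), the torsion in the kernel is the image of $\mathcal Y(C\to C)$. ∎

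**Lemma 5.** Every element of $\mathcal Y(Z\to G)$ comes from $\mathcal Y(Z'\to R)$ under some morphism of pairs, with $R$ an induced torus and $Z'$ finite.

*Proof.* Represent the element by $\lambda\in\bar Y[S]_0$ with $S$ finite. By (I4), choose a maximal torus $T$ with $(Q^\vee_{\mathbb Q})_{\Gamma_v}=0$ for all $v\in S$. Lift $\lambda$ to $\bar Y_T[S]_0$, where $\bar Y_T$ is the module attached to $Z\to T$. By (T), the lift represents an element of $\mathcal Y(Z\to T)$.

Write $T$ as the quotient of an induced torus $R$ by a subtorus, and lift again by Lemma 4. Take for $Z'$ the image of the resulting homomorphism $P\to R$. ∎

### Quasi-trivial groups

Call a connected reductive group $H$ *quasi-trivial* if $H_{\rm der}$ is simply connected and $R=H/H_{\rm der}$ is an induced torus. Then $Y=\pi_1(H)=X_*(R)$.

**Lemma 6.** If $H$ is quasi-trivial, the maps

$$\mathcal Y(Z\to H)\xrightarrow{\ \nu\ }\operatorname{Hom}_F(P,Z)\xleftarrow{\ \nu\ }\mathcal H(Z\to H)$$

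are injective and have the same image.

*Proof.* The left map has kernel $\mathsf B(Y)_{\rm tors}=0$.

Let $(\phi,z)$ and $(\phi,z')$ be twisted cocycles with the same $\phi$. The map $h\mapsto zhz'^{-1}$ is a descent datum on $H_{\bar F}$, since the central factors $\phi(\dot\xi)$ cancel. It defines a torsor under the inner form $H'$ of $H$ given by $\operatorname{Ad}(z)$.

The group $H'$ is again quasi-trivial, so $H^1(F,H')=1$ by (I3) and Hilbert's Theorem 90. A rational point of the torsor is an element $g\in H(\bar F)$ with $z'=g_1^{-1}zg_2$. So the right map is injective.

Now let $\phi:P\to Z$, and let $\bar\phi:P\to R$ be the induced map. Lift $\phi$ to $\lambda\in\bar Y[V]_0$. Then $\phi\in\nu\mathcal Y$ if and only if $\lambda$ can be changed by an element of $Y[V]_0$ so that its image in $\mathsf B(Y)_{\mathbb Q}$ vanishes. Since $q$ is onto, this says that $q(\bar\phi)=0$ in $\mathsf B(Y)\otimes\mathbb Q/\mathbb Z$. By Lemma 3,

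$$\phi\in\nu\mathcal Y\iff\bar\phi(\xi)=0\text{ in }H^2(F,R).$$

A twisted cocycle $(\phi,z)$ trivializes $\bar\phi(\dot\xi)$. So $\nu\mathcal H\subset\nu\mathcal Y$, and equality holds when $H$ is an induced torus.

For general $H$, Lemma 5 shows that every element of $\nu\mathcal Y$ comes from an induced torus. It is realized there by a twisted cocycle, which we push forward to $H$. ∎

A *resolution* of $G$ is an extension $1\to C\to H\to G\to1$ with $C$ a torus and $H$ quasi-trivial.

Resolutions exist. Let $A$ be the maximal central torus of $G$, and embed $\mu=\ker(G_{\rm sc}\times A\to G)$ in a torus $C_0$. Then

$$G'=(G_{\rm sc}\times A\times C_0)/\mu$$

is an extension of $G$ by $C_0$, with derived group $G_{\rm sc}$. Write $G'/G_{\rm sc}$ as the quotient of an induced torus $R$ by a subtorus. Then $H=G'\times_{G'/G_{\rm sc}}R$ is a resolution of $G$.

### Proof of (a)

Choose a resolution of $G$. By Lemma 6, $\mathcal Y(Z_H\to H)$ and $\mathcal H(Z_H\to H)$ are one and the same subgroup $W$ of $\operatorname{Hom}_F(P,Z_H)$. By Lemma 4,

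$$\mathcal Y(Z\to G)=W/\nu\mathcal Y(C\to C),\qquad\mathcal H(Z\to G)=W/\nu\mathcal H(C\to C).$$

The two denominators are equal. Indeed, take a resolution $R\to C$. By Lemmas 4 and 6, both are the image of $\nu\mathcal Y(R\to R)=\nu\mathcal H(R\to R)$. This defines the bijection $\iota$. It commutes with $\nu$ and is additive on tori.

Let $f:G_1\to G_2$ be a morphism of pairs, with resolutions $H_i\to G_i$. If $f$ lifts to $H_1\to H_2$, then it commutes with $\iota$, because the lift commutes with $\nu$.

In general, take a resolution $H_3$ of $H_1\times_{G_2}H_2$. This fibre product is an extension of $G_1$ by a torus, so $H_3$ is also a resolution of $G_1$. The maps $H_3\to H_1$ and $H_3\to H_2$ lift the identity and $f$. So $\iota$ is independent of the resolution, and is natural.

By Lemma 5, a natural transformation out of $\mathcal Y$ is determined by its values on induced tori with finite $Z$. By Lemma 6, those values are determined by $\nu$. This proves all the uniqueness claims.

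### Proof of (b)

By Lemma 5 and naturality, we may assume that $G$ is an induced torus. Then $H^1(F_v,G)=0$, so a local class is determined by its image in $Z^\vee$. Both composites send $\lambda$ to a class whose image is $\nu(\lambda)_v$.

### Proof of (c)

The conditions are necessary by (b). Conversely, represent the $\iota_v^{-1}(x_v)$ by elements $\lambda_v\in\bar Y$, almost all zero. Their sum lies in $IY$, which equals $\sum_vI_vY$ by (D). Changing finitely many $\lambda_v$ by elements of $I_vY$, we make the sum zero.

By (T), $\lambda=\sum\lambda_v[v]$ represents an element of $\mathcal Y(Z\to G)$. By (b), $\iota(\lambda)$ localizes to $(x_v)$.

### Proof of (d)

We have $H^1(F,G/Z)=\mathcal H(1\to G/Z)$. By (a), the map in question is the map on torsion subgroups induced by

$$\bar Y[V]_0/N(Y)\to\bar Y[V]_0/N(\bar Y).$$

This is a surjection with torsion kernel, so it is onto on torsion.

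### Proof of (e)

Tate's isomorphism $\mathrm{TN}$ is natural in $T$ and compatible with the local Tate–Nakayama maps. See [Ta], and [K18, §3.1] or [Ko14] for change of splitting field. These are the only properties we use.

By (b), $\mathrm{TN}=\iota$ on every torus satisfying the Hasse principle for $H^1$. Since $\iota$ is a natural bijection, it suffices to show that each $x\in H^1(F,T)$ comes from such a torus.

Take resolutions $1\to C\to R\to T\to1$ and $R_1\to C$. As in Lemma 3, the class $\partial x\in H^2(F,C)$ lifts to some $b\in H^2(F,R_1)$. Choose a finite separable extension $K/F$ killing $b$, and put $R_2=\operatorname{Res}_{K/F}(R_{1,K})$. Embed $R_1$ diagonally in $R\times R_2$, and put

$$T'=(R\times R_2)/R_1.$$

The class $b$ dies in $H^2(F,R\times R_2)$, so $b=\partial x'$ for some $x'\in H^1(F,T')$.

By Hilbert's Theorem 90, both maps $\partial$ are injective. Hence the projection $T'\to T$ sends $x'$ to $x$. Also $H^1(F,T')$ embeds in $H^2(F,R_1)$, which satisfies the Hasse principle by (I1). So $T'$ is as required. ∎

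## 6. Comparison with the definitions of [D25]

This section is not used in the proofs above. Dillery starts from an exhaustive tower $(E_i,S_i,n_i)$ in which each element of $\operatorname{Gal}(E_i/F)$ fixes a chosen place above $S_i$. This implies (D). The local degrees of the $E_i$ become arbitrarily divisible.

**The band.** His character module at level $i$ consists of the functions

$$c:\operatorname{Gal}(E_i/F)\times(S_i)_{E_i}\to\tfrac1{n_i}\mathbb Z/\mathbb Z$$

that are supported on the pairs $(\sigma,\sigma\dot v)$ and have sum zero in each variable.

Put $f(\sigma)_v=c(\sigma,\sigma\dot v)$, a change of variables also used in [KT]. This embeds his module in $X_i$, and his transition maps become inflation. The image is cut out by requiring that each function $\sigma\mapsto f(\sigma)_v$ sum to zero on every coset of the decomposition group at $v$.

Inflation multiplies these sums by local degrees. So every $f\in X$ satisfies the condition at a high enough level. Hence his band $P_{\dot V}$ is $P$, and his localization map is $j_v$.

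**The class.** He chooses a resolution $1\to P\to T\to U\to1$ by pro-tori. One of his defining conditions is that the class agree with the product of the Shapiro lifts of the $j_v\dot\xi_v$. The comparison takes place in the hypercohomology of $T\to U$ over $\mathbb A\otimes_FF^{[\bullet]}$.

Apply the map $\mathbb A\otimes_FF^{[\bullet]}\to\mathbb A^{[\bullet]}$ given by the embeddings $\bar F\to\bar F_v$. It sends that product to our cocycle $x$. By the proof of Lemma 1, the sequence $1\to P\to T\to U\to1$ is exact on $\mathbb A^{[m]}$-points. So the hypercohomology over $\mathbb A^{[\bullet]}$ in degree two is $H^2(\mathbb A,P)$.

Thus any class satisfying his condition maps to $[x]$. By (6), it equals $\xi$.

**The functor.** Let $Z$ be finite, and write $S=S_i$ and $E=E_i$. He considers the elements of $\bar Y[S_E]_0$ whose coefficients off the chosen lifts lie in $Y$, modulo $I(Y[S_E]_0)$. He takes the classes of norm zero and passes to the colimit.

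By Lemma 2, the quotient is $\bar Y[S]_0/N_i$, where

$$N_i=\ker\bigl(Y[S]_0\to(Y[S_{E_0}]_0)_\Gamma\bigr)$$

for a fixed splitting field $E_0$. The transition maps are induced by inclusion. Coinvariants commute with filtered colimits, so $\bigcup N_i=N(Y)$.

An element $\lambda\in\bar Y[S]_0$ has norm zero exactly when all the local norms of the $\lambda_v$ vanish. Condition (T) says that these local norms are torsion. In that case they vanish for large $i$. So his group $\overline Y[V_{\bar F},\dot V]_{0,+,\rm tor}$ is $\mathcal Y(Z\to G)$. On these representatives his maps to $Z^\vee[V]_0$ and to the local groups are $\nu$ and $l_v$.

## 7. The product formula for transfer factors

For completeness we deduce the endoscopic application [D25, Proposition 5.7]. The deduction follows [K18, §4.4] and [LS, §6.4], and I claim no novelty for it.

Let $\psi:G^*\to G$ be an inner twist with $G^*$ quasi-split. By Theorem B(d), its cocycle lifts to a twisted cocycle $\mathbf z=(\phi,z)$ for $Z_{\rm sc}\to G^*_{\rm sc}$, where $Z_{\rm sc}$ is the centre. Write $\mathbf z_v$ for its localizations.

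Fix a global endoscopic datum, a $z$-pair and a Whittaker datum. Choose local refinements $(s_{\rm sc}\dot y_v',y_v'')$ of the endoscopic element, as in [D25, §5.2]. Let $\Delta_v$ be the normalized local transfer factor of [D23, §7.2], and put

$$\Delta_v^\natural=\langle\mathbf z_v,\dot y_v'\rangle\,\Delta_v.$$

As in [D25], assume that there is a related pair $(\gamma_0,\delta_0)$ of strongly regular rational elements. The adelic factor $\Delta_{\mathbb A}$ is the product of the local factors relative to this pair.

**Corollary.** The numbers $\Delta_v^\natural(\gamma_0,\delta_0)$ are almost all $1$, and their product is $1$. Consequently $\Delta_{\mathbb A}=\prod_v\Delta_v^\natural$.

*Proof.* The relative factor at $v$ is $\Delta_v/\Delta_v(\gamma_0,\delta_0)$ by [D23, Proposition 7.12]. So the second claim follows from the first.

Transfer $\gamma_0$ by an admissible embedding to $\delta^*\in T(F)$, with $T\subset G^*$ a maximal torus. Choose $g\in G^*_{\rm sc}(\bar F)$ with $\delta_0=\psi(g\delta^*g^{-1})$. Then $\mathbf x=(\phi,g_1^{-1}zg_2)$ is a twisted cocycle for $Z_{\rm sc}\to T_{\rm sc}$. By the definition of $\Delta_v$ and the functoriality of the local pairing,

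$$\Delta_v(\gamma_0,\delta_0)=\Delta_v^*(\gamma_0,\delta^*)\,\langle\mathbf x_v,s_{\rm sc}\dot y_v'\rangle^{-1},\qquad\langle\mathbf x_v,\dot y_v'\rangle=\langle\mathbf z_v,\dot y_v'\rangle.$$

Here $\Delta_v^*$ is the Whittaker-normalized factor for $G^*$. Write $[\mathbf x]=\iota(\lambda)$ with $\lambda\in X_*(T_{\rm ad})[V]_0$. Theorem B(b) gives

$$\Delta_v^\natural(\gamma_0,\delta_0)=\Delta_v^*(\gamma_0,\delta^*)\,\lambda_v(s_{\rm sc})^{-1}.$$

The $\lambda_v$ are almost all zero and have sum zero. It remains to treat $\Delta_v^*$, which involves no gerbe.

Choose the pinning, additive character, $a$-data and $\chi$-data globally. Then $\Delta_{III_1}=1$ at $(\gamma_0,\delta^*)$. Each remaining term is $1$ almost everywhere and has product $1$, for the following reasons.

* $\Delta_I$ pairs the endoscopic element with the localizations of one class in $H^1(F,T_{\rm sc})$. The argument just given applies with $Z=1$.
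* $\Delta_{II}$ consists of the local values of idèle class characters at principal idèles.
* $\Delta_{III_2}$ consists of the local values of an automorphic character of a torus at a rational point.
* $\Delta_{IV}$ is $|c|_v^{1/2}$ for a fixed $c\in F^\times$.
* The $\varepsilon$-factors are the local root numbers of a virtual orthogonal representation of $\Gamma$, whose global root number is $1$ [De]. ∎
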